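# The König constants tend to one at a polynomial rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhang proved that the $N$-dimensional König constant $\mathfrak K_N$ is less than $1$ and tends to $1$. Their estimates place $1-\mathfrak K_N$ between $N^{-N}e^{O(N)}$ and $O(N^{-1/75})$. We prove
$$c\,(N\log N)^{-1/4}\le 1-\mathfrak K_N\le C\,N^{-1/12},$$
so the rate of convergence is polynomial. The upper bound is achieved by one function paired with itself. The lower bound comes from an uncertainty principle for sign functions, whose exponent we show is sharp.

## 1. Introduction

A *sign function* is a Borel function $f:\mathbb R^N\to\{\pm1\}$. König's bilinear form is
$$B(f,g)=\frac1{(\sqrt2\pi)^N}\iint f(x)g(y)\,e^{-(|x|^2+|y|^2)/2}\sin\langle x,y\rangle\,dx\,dy,$$
and $\mathfrak K_N$ is its supremum over pairs of sign functions on $\mathbb R^N$. Throughout, $c$, $C$, $C_0$ and all implied constants are positive and absolute.

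### Previous results

König [2] conjectured that $\mathfrak K_N=\frac2\pi\log(1+\sqrt2)$ for all $N$, which would have determined the Grothendieck constant $K_G$. Braverman, Makarychev, Makarychev and Naor [3] proved this for $N=1$ and disproved it for $N=2$. Li et al. [4] obtained $\sup_N\mathfrak K_N\ge0.59357$.

The best results we know of are the two halves of the main theorem of Xie and Zhang [1].

* They prove $\mathfrak K_N\to1$, without stating a rate. Their estimate (4.6) gives error $O(m^3Q^4d^{-1/3}+Q^{3/2}/m+Q^{-1/2})$ in dimension of order $dm^3$. Optimizing the parameters yields $1-\mathfrak K_N=O(N^{-1/75})$.
* They prove $1-\mathfrak K_N\ge\eta_N>0$. Their $\eta_N$ is a constant times the Gaussian measure of a ball of radius of order $N^{-1/2}$, so $\eta_N=N^{-N}e^{O(N)}$.

### New results

We improve both halves. The gap goes from superexponentially small to polynomial, and the exponent $1/75$ becomes $1/12$.

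**Theorem 1.** For all $N\ge2$,
$$c\,(N\log N)^{-1/4}\le 1-\mathfrak K_N\le C\,N^{-1/12}.$$
Moreover, some sign function $f$ on $\mathbb R^N$, odd almost everywhere, satisfies $B(f,f)\ge1-CN^{-1/12}$.

The function is simple. For $D\equiv1\pmod 4$ and $N=2\lceil4D^3/\pi^2\rceil$ it is
$$f(x)=\operatorname{sgn}\langle Z,x^{\otimes D}\rangle\cdot\operatorname{sgn}\cos\Big(\frac{\pi}{4D}\Big(|x|^2-\frac N2\Big)-\frac{7\pi}{24}\Big),\tag{1}$$
where $Z$ is a standard Gaussian tensor in $(\mathbb R^N)^{\otimes D}$.

To state the other results, put
$$\phi(x)=\pi^{-N/4}e^{-|x|^2/2},\qquad d\gamma=\phi^2dx,\qquad \mathcal Fh(y)=(2\pi)^{-N/2}\int h(x)e^{i\langle x,y\rangle}dx,$$
$$\delta(f)=\big\|\,|\mathcal F(f\phi)|-\phi\,\big\|_2 .$$
Here $\|\cdot\|_2$ is the norm of $L^2(dx)$.

**Theorem 2.** Let $N\ge2$.

(a) Every sign function with $|\int f\,d\gamma|\le\frac12$ satisfies $\delta(f)^2\ge c\,(N\log N)^{-1/4}$.

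(b) Some sign function satisfies $\|\mathcal F(f\phi)+f\phi\|_2^2\le CN^{-1/4}$.

The norm in (b) is at least $\delta(f)$. Pairing with $\phi$ shows that it is also at least $2|\int f\,d\gamma|$. Hence the exponent $1/4$ in (a) is optimal.

Next we show that restricting the dimension to $N$ is essentially the same as restricting the Hermite degree to $\sqrt N$. Let $f_k$ be the degree-$k$ Hermite component of $f$ in $L^2(\gamma)$, and define
$$\Lambda(K)=\inf\Big(1-\sum_{k\le K}\sin\frac{\pi k}2\,\langle f_k,g_k\rangle\Big),$$
with the infimum over pairs of sign functions in *all* dimensions. In the language of [6], $1-\Lambda(K)$ is the value of a Hermite projection game.

**Theorem 3.** For $N\ge4$,
$$c\,\Lambda\big(C_0\sqrt{N\log N}\big)\le1-\mathfrak K_N\le C\,\Lambda\big(\sqrt N\big).$$

In Section 6 we deduce that the Krivine rounding scheme of a maximizing pair loses a factor of at least $cN^{1/12}$.

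We do not determine the exact exponent in Theorem 1. By Theorem 3, this is equivalent to finding the decay exponent of the dimension-free quantity $\Lambda(K)$.

### Sources of ideas

From [1] we take the strategy of correcting the signs in the arcsine series by cubic phases of complex Gaussian integrals. Radial phases appear in [4], and polynomials of higher degree are used in [5] to produce correlations $t^D$. Lemma 7 is the rotation argument of Kindler, Kirshner and O'Donnell [7]. The random substitution in Section 5 is that of Ghazi, Kamath and Raghavendra [8].

## 2. Notation and standard facts

For functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. Write $\hat x=x/|x|$, $W_k(f)=\|f_k\|^2$ and $W_{>K}=\sum_{k>K}W_k$. Define the symmetric, complex *bilinear* form
$$A(f,g)=\int\mathcal F(f\phi)\,g\phi\,dy=\iint f(x)g(y)\,\mathcal K(x,y)\,dx\,dy,$$
where
$$\mathcal K(x,y)=(\sqrt2\pi)^{-N}e^{-(|x|^2+|y|^2)/2+i\langle x,y\rangle}.$$
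By Plancherel's theorem, $|A(f,g)|\le\|f\|\|g\|$. For sign functions, $B=\operatorname{Im}A$ and
$$\|\mathcal F(f\phi)-ig\phi\|_2^2=2-2B(f,g).$$
Since $B$ is symmetric, it follows that
$$\delta(f)^2,\ \delta(g)^2\le2-2B(f,g).\tag{2}$$
Because $\mathcal F\phi=\phi$, adding unused variables does not change $A$, $B$, $\delta$ or $W_k$. We call this *padding*.

We use three groups of classical facts.

**Hermite expansions** [11]. We have $\mathcal F(f_k\phi)=i^kf_k\phi$, so $A(f,g)=\sum_k i^k\langle f_k,g_k\rangle$ for real $f,g$. Let $X,X'$ be jointly Gaussian, each with law $\gamma$, and let $M=2\,\mathbb E X'X^{\mathsf T}$ be their correlation matrix. Components of different degrees are uncorrelated, and in degree $k$ the correlation is given by $M^{\otimes k}$ on symmetric tensors. Hence
$$|\mathbb E f(X)f(X')|\le\sum_k\|M\|_{\rm op}^k\,W_k(f).\tag{3}$$
If $M=tI$, then
$$\mathbb E f(X)g(X')=H_{f,g}(t):=\sum_kt^k\langle f_k,g_k\rangle.$$

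**Spherical harmonics** [10, Ch. 2]. Let $G_\ell$ be the Gegenbauer polynomials for the sphere $S^{d-1}$, $d\ge3$, normalized by $G_\ell(1)=1$. On $[-1,1]$,
$$|G_\ell|\le1,\qquad |G_\ell'|\le\frac{\ell(\ell+d-2)}{d-1},\qquad tG_\ell=\frac{(\ell+d-2)G_{\ell+1}+\ell G_{\ell-1}}{2\ell+d-2}.\tag{4}$$
The addition theorem says that $G_\ell(\langle\omega,\omega'\rangle)$ is the average of $Y(\omega)Y(\omega')$ over a real orthonormal basis of degree-$\ell$ harmonics, with the sphere given its uniform probability measure. The Funk–Hecke formula says that averaging such a harmonic over the points at angle $\theta$ from $\omega$ gives $G_\ell(\cos\theta)Y(\omega)$.

**The Hecke–Bochner formula** [9, Ch. IV]. Let $Y$ be a spherical harmonic of degree $\ell$ in $\mathbb R^d$. Then $\mathcal F$ maps $r^{-(d-1)/2}h(r)Y(\omega)$ to $r^{-(d-1)/2}\tilde h(r)Y(\omega)$, where
$$\tilde h(r)=i^\ell\int_0^\infty\sqrt{rr'}\,J_{\ell+d/2-1}(rr')\,h(r')\,dr'.\tag{5}$$
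In particular, for a homogeneous harmonic polynomial $P$ of degree $\ell$ and $\operatorname{Re}\lambda>0$,
$$\mathcal F\big(Pe^{-\lambda|x|^2/2}\big)=i^\ell\lambda^{-d/2-\ell}\,Pe^{-|y|^2/(2\lambda)}.\tag{6}$$

## 3. The construction

### 3.1. Reduction to harmonic polynomials

Let $s$ be a radial sign function, and put
$$a_k(s)=\iint s(x)s(y)\langle\hat x,\hat y\rangle^k\,\mathcal K(x,y)\,dx\,dy.$$
Let $f_Z(x)=s(x)\operatorname{sgn}\langle Z,x^{\otimes D}\rangle$, with $Z$ a standard Gaussian tensor. The Gaussian arcsine law gives
$$\mathbb Ef_Z(x)f_Z(y)=s(x)s(y)\,\frac2\pi\arcsin\big(\langle\hat x,\hat y\rangle^D\big).$$
Write $\frac2\pi\arcsin t=\sum_{n\text{ odd}}c_nt^n$. Then $0<c_n\le n^{-3/2}$ and $\sum c_n=1$. Integrating term by term,
$$\mathbb EA(f_Z,f_Z)=\sum_{n\text{ odd}}c_n\,a_{Dn}(s).\tag{7}$$
We will also use that, for $L\ge1$,
$$\sum_nc_n\min(1,n/L)=O(L^{-1/2}).\tag{8}$$

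**Lemma 4.** Let $N\ge4$, and let $P$ be a real homogeneous harmonic polynomial of degree $k$ with $\|P\|=1$. Then
$$|a_k(s)|\le1,\qquad |a_k(s)-A(sP,sP)|\le 4k/\sqrt N .$$

*Proof.* By the recurrence in (4), $t^k$ is a convex combination of $G_0,\dots,G_k$. The weight of $G_k$ is
$$b_k=\prod_{j<k}\Big(1-\frac j{2j+N-2}\Big)\ge1-\frac{k^2}N.$$
By the addition theorem, $a_k(s)$ is therefore a convex combination of numbers $A(sY,sY)$. Here $Y=Y(\hat x)$ ranges over real spherical harmonics of norm one, and those of degree $k$ have total weight $b_k$. Each of these numbers has modulus at most $1$.

For $Y$ of degree $k$, let $P_Y$ be $|x|^kY(\hat x)$ divided by its norm. Under $\gamma$, the variable $|x|^2$ has the Gamma distribution with shape $m=N/2$. Thus
$$\langle Y,P_Y\rangle=\frac{\Gamma(m+k/2)}{\sqrt{\Gamma(m)\Gamma(m+k)}}\ge e^{-k^2/(2N)},$$
because $(\log\Gamma)''\le1/(m-1)\le4/N$ on $[m,\infty)$. Hence $\|Y-P_Y\|\le k/\sqrt N$, and
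$$|A(sY,sY)-A(sP_Y,sP_Y)|\le2k/\sqrt N.$$
By (5), $A(sP_Y,sP_Y)=A(sP,sP)$. The harmonics of lower degree add an error of at most $2(1-b_k)\le2\min(1,k^2/N)\le2k/\sqrt N$. ∎

Taking $s=1$, and using (6) with $\lambda=1$, we get
$$|a_k(1)-i^k|\le4\min(1,k/\sqrt N).\tag{9}$$

**Proof of Theorem 2(b).** We may assume $N\ge4$. Take $s=1$ and $D=2$. Since $i^{2n}=-1$ for odd $n$, (7)–(9) give $\mathbb EA(f_Z,f_Z)=-1+O(N^{-1/4})$. The claim follows because $\|\mathcal F(f\phi)+f\phi\|_2^2=2+2\operatorname{Re}A(f,f)$. ∎

### 3.2. A radial factor that aligns the phases

For odd $D$, the phases $i^{Dn}$ alternate between $i$ and $-i$. We now choose $s$ so that they all become $i$.

Let $D\ge5$ with $D\equiv1\pmod4$, and set
$$\tau=\frac\pi{2D},\qquad m=\Big\lceil\frac\pi{2\tau^3}\Big\rceil,\qquad N=2m,$$
$$\Theta(x)=\frac\tau2(|x|^2-m)-\frac{7\pi}{24},\qquad s=\operatorname{sgn}\cos\Theta .$$
Then $N\asymp D^3$, and $f_Z$ is the function (1).

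**Lemma 5.** Let $k=Dn\le\sqrt N$ with $n$ odd, and let $P$ be as in Lemma 4. Then $A(sP,sP)=i+O(D^{-1/4})$.

*Proof.* The Fourier series of the square wave is
$$s=\sum_{p\in2\mathbb Z+1}u_pe^{ip\Theta},\qquad u_p=\frac{2(-1)^{(p-1)/2}}{\pi p},\qquad \sum_pu_p^2=1 .$$
Its symmetric partial sums are uniformly bounded and converge almost everywhere. So $A(sP,sP)$ is the limit of the symmetric partial sums of
$$\sum_{p,q}u_pu_qM_{pq},\qquad M_{pq}=A(Pe^{ip\Theta},Pe^{iq\Theta}).$$

*An exact formula.* By homogeneity, $\pi^{-m}\int P^2e^{-\mu|y|^2}dy=\mu^{-m-k}$ for $\operatorname{Re}\mu>0$. Combining this with (6) gives, for real $\alpha,\beta$,
$$A\big(Pe^{i\alpha|x|^2/2},Pe^{i\beta|x|^2/2}\big)=i^k\Delta(\alpha,\beta)^{-m-k},\qquad\Delta(\alpha,\beta)=\frac{1+(1-i\alpha)(1-i\beta)}2 .$$
The exponent is an integer, so no choice of branch is involved. Therefore
$$M_{pq}=i^k\,e^{-i(p+q)(\tau m/2+7\pi/24)}\,\Delta(p\tau,q\tau)^{-m-k}.\tag{10}$$
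Direct expansion gives
$$|\Delta(\alpha,\beta)|^2=1+\frac{(\alpha-\beta)^2}4+\frac{\alpha^2\beta^2}4.\tag{11}$$

*Off-diagonal terms.* For $j\ne0$, (11) and Bernoulli's inequality give
$$|M_{p,p+2j}|\le(1+\tau^2j^2)^{-m/2}\le\frac2{m\tau^2j^2}.$$
Also $\sum_p|u_pu_{p+2j}|\le1$ by Cauchy–Schwarz. The terms with $p\ne q$ thus have absolute sum $O(1/(m\tau^2))=O(1/D)$.

*Diagonal terms.* Taylor expansion gives
$$e^{-i(\beta+\beta^3/6)}=1-i\beta-\beta^2/2+O(\beta^4)=\Delta(\beta,\beta)+O(\beta^4).$$
Since $|\Delta|\ge1$, we have $\Delta(\beta,\beta)^{-1}=e^{i(\beta+\beta^3/6)}+O(\beta^4)$ for all real $\beta$. Both numbers lie in the closed unit disc, and $k\le m$, so
$$\Delta(\beta,\beta)^{-m-k}=e^{i(m+k)(\beta+\beta^3/6)}+O(m\beta^4).$$
Put $\beta=p\tau$. Then $m\beta^4=O(p^4/D)$. By the choice of $m$ and the bound $k=O(D^{3/2})$,
$$\frac{(m+k)\beta^3}6=\frac{\pi p^3}{12}+O\big((1+k)\tau^3|p|^3\big)=\frac{\pi p^3}{12}+O(p^4/D).$$
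Substituting in (10), the phase $mp\tau$ cancels and
$$M_{pp}=i^k\,e^{ikp\tau}\,e^{i\pi(p^3-7p)/12}+O(p^4/D).$$

We evaluate the three factors.

* $i^k=i^n$, because $D\equiv1\pmod4$.
* $e^{ikp\tau}=i^{np}$, because $D\tau=\pi/2$.
* $e^{i\pi(p^3-7p)/12}=i^{-p}$, because $p^3\equiv p\pmod{24}$ for odd $p$.

Since $n$ and $p$ are odd,
$$n+np-p=(n-1)(p+1)+1\equiv1\pmod4 .$$
So the product of the three factors is $i$. As $|M_{pp}|\le1$, we conclude that
$$\Big|\sum_pu_p^2M_{pp}-i\Big|\le C\sum_{p\ge1}p^{-2}\min(1,p^4/D)=O(D^{-1/4}).\qquad∎$$

**Proof of the upper bound in Theorem 1.** For every odd $n$,
$$|a_{Dn}(s)-i|\le CD^{-1/4}+4\min(1,Dn/\sqrt N).$$
This follows from Lemmas 4 and 5 when $Dn\le\sqrt N$, and from $|a_{Dn}(s)|\le1$ otherwise. Now apply (7), and (8) with $L=\sqrt N/D\asymp\sqrt D$. We get
$$\mathbb EA(f_Z,f_Z)=i+O(D^{-1/4})=i+O(N^{-1/12}).$$
Almost surely $f_Z$ is odd almost everywhere, so some such $f_Z$ has $B(f_Z,f_Z)\ge1-CN^{-1/12}$.

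For a general large dimension, take the largest admissible $D$ that fits and pad. Bounded dimensions are covered by enlarging $C$. ∎

## 4. The obstruction

If $\delta(f)$ is small, then $f$ has little Hermite weight above degree $\sqrt{N\log N}$. A balanced sign function, however, has weight at least $cK^{-1/2}$ above every degree $K\ge1$. We prove these two statements in turn.

**Proposition 6.** For $N\ge2$, every sign function $f$ on $\mathbb R^N$, and every $K\ge C_0\sqrt{N\log N}$,
$$W_{>K}(f)\le C\big(\delta(f)^2+1/N\big).$$

*Proof.* Pad $f$ to dimension $d=2m$, where $m=100N$. Put
$$a=2\sqrt{m\log m},\qquad k=\lceil2a\rceil .$$
Then $a\le m$ and $k\le d$. Choose $C_0$ so that $K\ge32k$.

Let $\Pi$ be the orthogonal projection that keeps, on each sphere centered at the origin of $\mathbb R^d$, the spherical harmonics of degree greater than $k$. It commutes with radial multipliers, with $\mathcal F$, and with the Hermite projections, since all of these commute with the orthogonal group.

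**Step 1: $\|\Pi f\|\le\delta(f)+O(m^{-1/2})$.**

Let $T$ be multiplication by the indicator of $\{|x|^2\le m+a\}$. Chernoff's bound with $\lambda=a/(2m)\le\frac12$ gives
$$\gamma\{|x|^2>m+a\}\le e^{-\lambda(m+a)}(1-\lambda)^{-m}\le e^{-\lambda a+m\lambda^2}=1/m.$$
For $\psi=f\phi$, it follows that
$$\|(1-T)\psi\|_2\le m^{-1/2},\qquad \|(1-T)\mathcal F\psi\|_2\le\delta(f)+m^{-1/2}.$$
Decompose $\mathcal F=(1-T)\mathcal F+T\mathcal F(1-T)+T\mathcal FT$. Then
$$\|\Pi f\|=\|\Pi\mathcal F\psi\|_2\le\delta(f)+2m^{-1/2}+\|T\mathcal FT\,\Pi\|_{\rm op}.$$

By (5), on harmonics of degree $\ell>k$ the operator $T\mathcal FT$ has kernel $i^\ell\sqrt{rr'}J_\nu(rr')$ on $[0,\sqrt{m+a}]^2$. Here $\nu=\ell+m-1$ is an integer with $\nu\ge m+2a$. In the formula
$$J_\nu(u)=\frac1{2\pi}\int_0^{2\pi}e^{i(u\sin z-\nu z)}dz,$$
shift the contour to $\operatorname{Im}z=-t$. This gives $|J_\nu(u)|\le e^{u\sinh t-\nu t}$ for $u,t\ge0$. Take $t=m^{-1/3}$, so that $\sinh t\le t+t^3$. For $0\le u\le m+a$,
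$$u\sinh t-\nu t\le(m+a)t^3-at\le2-m^{1/6}.$$
Each kernel therefore has Hilbert–Schmidt norm at most $me^{2-m^{1/6}}=O(m^{-1/2})$, uniformly in $\ell>k$. The operator $T\mathcal FT\,\Pi$ is an orthogonal direct sum of these operators, so Step 1 follows.

**Step 2: if $h$ is real, depends only on the first $N$ coordinates, and has only Hermite degrees greater than $32k$, then $\|h\|^2\le7\|\Pi h\|^2$.**

Normalize $\|h\|=1$ and put $w=\|\Pi h\|^2$. Let $J$ be a uniformly random orthogonal conjugate of a fixed antisymmetric orthogonal $d\times d$ matrix. For each unit vector $v$, the vector $Jv$ is uniform on the unit sphere of $v^\perp$.

Choose $\theta\in(0,\pi/2)$ with $\sin^2\theta=1/(8k)$, and let $O=\cos\theta\,I+\sin\theta\,J$. This matrix is orthogonal. We estimate $E=\mathbb E\langle h\circ O,h\rangle$ in two ways.

By the Funk–Hecke formula, averaging over $J$ multiplies the component of spherical degree $\ell$ by $G_\ell(\cos\theta)$. For $\ell\le k$, (4) gives $G_\ell(\cos\theta)\ge1-2k(1-\cos\theta)\ge\frac34$. Hence
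$$E\ge\tfrac34(1-w)-w.$$

For the other estimate, let $J'$ be the upper left $N\times N$ block of $J$. For fixed unit vectors $v,v'\in\mathbb R^N$, the standard spherical cap bound gives
$$\Pr\big(\langle Jv,v'\rangle>\tfrac14\big)\le e^{-(d-1)/32}.$$
The sphere $S^{N-1}$ has a $\frac14$-net with at most $9^N$ points, and $\|J'\|_{\rm op}$ is at most twice the maximum of $\langle J'v,v'\rangle$ over pairs from the net. Thus
$$\Pr\big(\|J'\|_{\rm op}>\tfrac12\big)\le81^Ne^{-(200N-1)/32}\le\tfrac14 .$$

Suppose $\|J'\|_{\rm op}\le\frac12$. Since $J'$ is antisymmetric, the upper left block $M=\cos\theta\,I+\sin\theta\,J'$ of $O$ satisfies
$$\|M\|_{\rm op}^2\le\cos^2\theta+\tfrac14\sin^2\theta=1-\frac3{32k}.$$
Then (3) gives $\langle h\circ O,h\rangle\le\|M\|_{\rm op}^{32k}\le e^{-3/2}<\frac14$. For every $J$, this inner product is at most $1$. So $E\le\frac12$, and comparing the two estimates gives $w\ge\frac17$.

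**Conclusion.** Apply Step 2 to $h=\sum_{j>K}f_j$. Since $\Pi$ commutes with the Hermite projections, $\|\Pi h\|\le\|\Pi f\|$. Hence $W_{>K}(f)\le7\|\Pi f\|^2$, and Step 1 finishes the proof. ∎

**Lemma 7** (after [7]). For a sign function $f$ in any dimension and $K\ge1$,
$$W_{>K}(f)\ge\frac{1-W_0(f)}{15\sqrt K},\qquad\sum_k\min(1,k/K)\,W_k(f)\le C\,W_{>K}(f).$$

*Proof.* Let $X,X'$ be independent with law $\gamma$, and put $X_\theta=X\cos\theta+X'\sin\theta$. Define
$$S(\theta)=2\Pr\big(f(X_0)\ne f(X_\theta)\big)=\sum_{k\ge1}W_k(f)(1-\cos^k\theta).$$
A union bound along $X_0,X_\theta,\dots,X_{j\theta}$ gives $S(j\theta)\le jS(\theta)$ for every positive integer $j$.

Take $j=\lceil4\sqrt K\rceil$, $\theta=\pi/(2j)$ and $u=1-\cos\theta$. Then $c/K\le u\le1/(10K)$. Put $v=1-\cos2\theta=4u-2u^2$. For $1\le k\le K$,
$$1-\cos^k2\theta\ge kv-\tfrac12k^2v^2\ge ku(4-2u-8ku)\ge3ku\ge3(1-\cos^k\theta).$$
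So the degrees $k\le K$ contribute nonpositively to $3S(\theta)-S(2\theta)$. Using $S(2\theta)\le2S(\theta)$, we obtain
$$S(\theta)\le3S(\theta)-S(2\theta)\le3W_{>K}(f).$$
The first claim follows from $S(\theta)\ge S(\pi/2)/j=(1-W_0(f))/j$ and $j\le5\sqrt K$. The second follows from $1-\cos^k\theta\ge1-e^{-ku}\ge c\min(1,k/K)$. ∎

**Proof of Theorem 2(a).** Here $W_0(f)\le\frac14$. Proposition 6 and Lemma 7, with $K=C_0\sqrt{N\log N}$, give
$$\frac1{20\sqrt K}\le C\big(\delta(f)^2+1/N\big).$$
This proves the claim for $N\ge N_0$, where $N_0$ is an absolute constant. For $N<N_0$, pad to dimension $N_0$ and decrease $c$. ∎

**Proof of the lower bound in Theorem 1.** If $|\int f\,d\gamma|\le\frac12$, combine Theorem 2(a) with (2). Otherwise, pair $\mathcal F(f\phi)-ig\phi$ with $\phi$. The result is $\int f\,d\gamma-i\int g\,d\gamma$, which has modulus greater than $\frac12$. Hence $2-2B(f,g)\ge\frac14$. ∎

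## 5. Dimension and degree: proof of Theorem 3

**Left inequality.** Let $f,g$ be sign functions on $\mathbb R^N$. Put $\varepsilon=1-B(f,g)$ and $K=C_0\sqrt{N\log N}$. Theorem 1 gives $1/N\le C\varepsilon$. So Proposition 6 and (2) give $W_{>K}(f),W_{>K}(g)\le C\varepsilon$. Discarding the degrees above $K$ therefore changes
$$B(f,g)=\sum_k\sin\frac{\pi k}2\,\langle f_k,g_k\rangle$$
by at most $C\varepsilon$. Thus $\Lambda(K)\le C\varepsilon$, and we take the infimum over $f,g$.

**Right inequality.** Put $K=\sqrt N$. Let $f,g$ be sign functions on some $\mathbb R^d$, and set
$$\eta=1-\sum_{k\le K}\sin\frac{\pi k}2\,\langle f_k,g_k\rangle.$$
Since $|\langle f_k,g_k\rangle|\le\frac12(W_k(f)+W_k(g))$, we have
$$W_{>K}(f)+W_{>K}(g)\le2\eta,\qquad B(f,g)\ge1-2\eta .$$

Let $V$ be a $d\times N$ matrix of independent centered Gaussians of variance $\frac12$. Define sign functions on $\mathbb R^N$ by $\tilde f(x)=f(V\hat x)$ and $\tilde g(y)=g(V\hat y)$. Then $\mathbb E\tilde f(x)\tilde g(y)=H_{f,g}(\langle\hat x,\hat y\rangle)$, so
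$$\mathbb EA(\tilde f,\tilde g)=\sum_k\langle f_k,g_k\rangle\,a_k(1).$$
By (9) and Lemma 7,
$$|\mathbb EA(\tilde f,\tilde g)-A(f,g)|\le2\sum_k\min(1,k/K)\big(W_k(f)+W_k(g)\big)\le C\eta.$$
Taking imaginary parts gives $\mathfrak K_N\ge1-C\eta$. Now take the infimum over $d,f,g$. ∎

## 6. A consequence for Krivine rounding

Krivine's method, in the form used in [3, 5], starts from an odd pair $f,g$ with local inverse $H_{f,g}^{-1}(z)=\sum_n d_nz^n$. It gives $K_G\le1/\rho$ whenever $\sum_n|d_n|\rho^n\le1$. Since $d_1=1/H_{f,g}'(0)$, this condition forces $\rho\le|H_{f,g}'(0)|$.

Xie and Zhang showed that high-dimensional maximizers of $B$ cannot form *alternating* Krivine schemes, answering part of Question 3.2 of [3]. Theorem 1 and the next proposition give more. Any Krivine scheme built from a single maximizing pair in dimension $N$, alternating or not, has $1/\rho\ge cN^{1/12}$.

**Proposition 8.** For sign functions $f,g$ in any dimension,
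$$|H_{f,g}'(0)|\le\frac{64}\pi\big(1-B(f,g)\big).$$

*Proof.* We have $H_{f,g}'(0)=2\langle\int xf\,d\gamma,\int xg\,d\gamma\rangle$. By (2) and rotation invariance, it suffices to prove $|\int x_1f\,d\gamma|\le4\delta(f)/\sqrt\pi$.

Let $\psi=f\phi$ and $q(t)=\gamma\{x:f(x+te_1/2)\ne f(x-te_1/2)\}$. By Cauchy–Schwarz, $\int\big||\mathcal F\psi|^2-\phi^2\big|\le2\delta(f)$. Plancherel's theorem then gives
$$e^{-t^2/4}(1-2q(t))=\int\psi\big(x+\tfrac t2e_1\big)\psi\big(x-\tfrac t2e_1\big)dx=\int|\mathcal F\psi|^2\cos(ty_1)\,dy\ge e^{-t^2/4}-2\delta(f).$$
So $q(t)\le\delta(f)e^{t^2/4}$.

Let $X$ have law $\gamma$, and obtain $X'$ by resampling its first coordinate. Then $\xi=X_1-X_1'$ is standard normal and independent of $(X+X')/2$. The law of $(X+X')/2$ is at most $\sqrt2\,\gamma$. Therefore
$$|\mathbb EX_1f(X)|=\tfrac12\big|\mathbb E\,\xi\,(f(X)-f(X'))\big|\le\sqrt2\,\delta(f)\,\mathbb E|\xi|e^{\xi^2/4}=\frac{4\delta(f)}{\sqrt\pi}.\qquad∎$$
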